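\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bn}{\overline{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Ideals and induced bi-Hamiltonian structures]
{Natural submanifolds of Frobenius manifolds:\\ ideals and induced bi-Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Strachan's theorem that the hierarchy of a Frobenius manifold
stays bi-Hamiltonian when it is restricted to a natural submanifold. If the hierarchy
restricts then the tangent spaces are ideals, and this makes Dirac's formula linear along
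the Poisson pencil. Neither curvature nor semi-simplicity is needed. The compatibility of
the induced metrics on an arbitrary natural submanifold is obtained separately, by
orthogonal projection. The original statement does not list the existence of the
restriction as a hypothesis; the caustic of $A_3$ shows that it cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dirac's method constrains a Poisson bracket to a submanifold. Since his formula contains an
inverse, it does not in general take compatible brackets to compatible brackets.
Strachan \cite{St} singled out a class of submanifolds of Frobenius manifolds on which to
constrain the bi-Hamiltonian hierarchy of Dubrovin \cite{D}. The purpose of this paper is to
derive his theorem directly from the multiplication on the tangent spaces.

\begin{Def}
A Frobenius manifold is a complex manifold $M$ carrying:
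\begin{itemize}
\item a flat metric $\la\,,\ra$, with Levi-Civita connection $\bn$;
\item a commutative, associative multiplication $\circ$ on $TM$, with parallel unity $e$,
for which $\la X\circ Y,Z\ra$ and its covariant derivative are totally symmetric;
\item a vector field $E$ with $\bn\,\bn E=0$, $Lie_E(\circ)=\circ$ and
$Lie_E\la\,,\ra=(2-d)\la\,,\ra$ for a constant $d$.
\end{itemize}
A submanifold $N$ is natural if $TN\circ TN\subset TN$ and $E$ is tangent to $N$.
\end{Def}

All statements below are local. As in \cite{St}, the two induced metrics are taken to be
nondegenerate: $\la\,,\ra$ is nondegenerate on $TN$, and $E\circ$ is invertible on $TN$
(though not necessarily on $TM$). Two examples show the distinction on which the proof rests.

\medskip

\noindent{\bf Example A:} The Frobenius manifold $A_m$ consists of the polynomials
$p=z^{m+1}+a_1z^{m-1}+\dots+a_m$, with
\[
T_pM=\mathbb{C}[z]/(p'),\qquad E=p \bmod p',\qquad
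\la f,g\ra=-\operatorname*{res}_{z=\infty}\frac{fg}{p'}\,dz .
\]
Let $N$ be the discriminant stratum on which $p=\prod(z-z_i)^{k_i}$, with distinct roots of
fixed multiplicities. Its tangent vectors are divisible by $q=\prod(z-z_i)^{k_i-1}$, and on
counting dimensions one finds that $T_pN$ is the \emph{ideal} generated by $q$. Since $p'/q$ is
prime to $p$, this ideal is a direct summand, in which $p$ is an invertible element. So $N$ is
natural and both induced metrics are nondegenerate.

\medskip

\noindent{\bf Example B:} In flat coordinates on $A_3$ one has
$p=z^4+t_3z^2+t_2z+t_1+t_3^2/8$. The caustic $C$ is given by
\[
p'=4(z-s)^2(z+2s),\qquad\text{that is,}\qquad t_3=-6s^2,\quad t_2=8s^3\qquad(s\neq0).
\]
Its tangent space is spanned by $1$ and $(z-s)^2$, so it is the subalgebra $\{f:f'(s)=0\}$,
which contains $E$. Thus $C$ is natural. However, a proper subalgebra containing $1$ is
\emph{not an ideal}.

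\medskip

The main result is Theorem \ref{main}: whenever the hierarchy of a Frobenius manifold
restricts to a natural submanifold, the restriction is bi-Hamiltonian. This is
\cite[Theorem 4.2]{St}, with semi-simplicity removed and the existence of the restriction made
explicit. The latter is a real condition, which at semi-simple points selects the pure
discriminants. Read as an unconditional assertion about all natural submanifolds, the original
theorem is false: on the caustic $C$ the hierarchy does not restrict, and the two Dirac
brackets are incompatible (Example \ref{counter}). Theorem \ref{part} treats submanifolds,
including caustics, to which only part of the hierarchy restricts. The other main result of
\cite{St}, the compatibility of the induced metrics, needs no proviso and is Theorem
\ref{metrics}.

The argument of \cite{St} classifies the natural submanifolds, uses the curvature of a pencil
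of diagonal metrics (calculated in \cite{Mo1}), and passes from compatible metrics to compatible
Dirac brackets. An induction on the characteristic speeds then deals with locality of the
flows. David and Strachan \cite{DS} later gave a coordinate-free theory of compatible metrics
and their submanifolds, based on the Nijenhuis tensor. Compatibility of the metrics is, however,
not enough for the brackets, since the Weingarten operators must also be controlled \cite{Mo2}.

The proof of Theorem \ref{main} uses none of these steps. Its inputs are Dubrovin's pencil on
$M$ and Dirac's theorem for a single bracket. Two earlier ideas lie close to it. The condition
$TM\circ TN\subset TN$ appears in \cite[\S3.3]{St}, where it is used to produce tangent vector
fields from the intersection form. Reducing a pencil along a Poisson submanifold of one of its
members is the starting point of bi-Hamiltonian reduction \cite{CMP}, and
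\cite[Theorem 2.3]{DKV} proves that Dirac reduction preserves compatibility when the constraints
are central for one bracket. Here they are central only along the submanifold, and a direct
argument is given.

\section{Algebraic properties of natural submanifolds}

Let $N$ be natural, and write $V=V^\top+V^\perp$ for the splitting
$TM|_N=TN\oplus TN^\perp$.

\begin{lemma}\label{proj}
If $X\in TN$ and $V\in TM|_N$ then $(X\circ V)^\top=X\circ V^\top$.
\end{lemma}

\begin{proof}
The operator $X\circ$ is self-adjoint and preserves $TN$, so it preserves $TN^\perp$.
\end{proof}

In particular the self-adjoint operators
\[
U_\Lambda=E\circ{}+\Lambda,\qquad\Lambda\in\mathbb{C},
\]
preserve the splitting. They commute with all multiplications. Call $\Lambda$ \emph{regular} if
$U_\Lambda$ is invertible on $TN$. By assumption $0$ is regular.

The classification in \cite{St} is not needed for the theorems below, but it also has a short
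proof. Near a semi-simple point there are canonical coordinates $u^1,\dots,u^m$, in which the
multiplication is that of the algebra $\mathbb{C}^m$ and $E$ is the position vector \cite{D}.

\begin{prop}\label{class}
In canonical coordinates a natural submanifold is locally defined by equations of the forms
$u^i=0$ and $u^i=u^j$. Its tangent spaces are ideals if and only if equations of the first form
suffice, that is, if it is a pure discriminant.
\end{prop}

\begin{proof}
Let $B\subset\mathbb{C}^m$ be a subspace closed under multiplication. Each coordinate restricts
to zero or to a character of $B$, and distinct characters are linearly independent. So $B$ is
defined by equations of the stated forms. There are finitely many such $B$, hence $T_uN$ is
locally constant and $N$ is locally open in a coset of some $B$. Tangency of $E$ says that
$u\in B$, so the coset is $B$ itself. The ideals of $\mathbb{C}^m$ are the coordinate subspaces.
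\end{proof}

\section{The induced pencil of metrics}

From now on $1$-forms are identified with vectors by means of $\la\,,\ra$. Restricting a
$1$-form to $N$ then amounts to taking its tangential part. Define $S$ by
\[
\la S\xi,Y\ra=\tfrac{d-1}{2}\la\xi,Y\ra+\la\xi,\bn_YE\ra .
\]
Dubrovin's flat pencil \cite[Lecture 3]{D} consists of the contravariant metrics
$g_\Lambda(\xi,\zeta)=\la U_\Lambda\xi,\zeta\ra$, where $g_0$ is the intersection form.
Wherever $g_\Lambda$ is nondegenerate it is flat, and its Levi-Civita connection on $1$-forms is
\begin{equation}\label{ambient}
\bn^\Lambda_X\xi=\bn_X\xi+(U_\Lambda^{-1}X)\circ S\xi .
\end{equation}

For regular $\Lambda$ the expression $\la U_\Lambda\xi,\zeta\ra$ also defines a contravariant
metric on $N$. Let $\nabla^\Lambda$ and $R^\Lambda$ be its connection and curvature on
$1$-forms, and let $\nabla$ and $R$ be those of $\la\,,\ra|_N$.

\begin{theorem}\label{metrics}
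On every natural submanifold the induced metrics are compatible in the sense of \cite{Mo1}.
That is, for all regular $\Lambda$,
\[
U_\Lambda\nabla^\Lambda=U_0\nabla^0+\Lambda\nabla,\qquad
U_\Lambda R^\Lambda=U_0R^0+\Lambda R .
\]
\end{theorem}

\begin{proof}
Suppose first that $U_\Lambda$ is invertible on $TM$. On vectors the ambient metric is
$\la U_\Lambda^{-1}X,Y\ra$. It therefore induces the above metric on $N$, and its normal bundle
is $TN^\perp$, independently of $\Lambda$. Hence $\nabla^\Lambda$ is the tangential part of
(\ref{ambient}), and Lemma \ref{proj} gives
\begin{equation}\label{induced}
\nabla^\Lambda_X\xi=\nabla_X\xi+(U_\Lambda^{-1}X)\circ\sigma\xi,\qquad
\sigma\xi=(S\xi)^\top .
\end{equation}
At each point only finitely many $\Lambda$ have been excluded, so (\ref{induced}) holds for all
regular $\Lambda$ by continuity. Applying $U_\Lambda$ gives the first identity.

Since $\nabla^\Lambda$ is metric,
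\begin{align*}
\la U_\Lambda\nabla^\Lambda_X\nabla^\Lambda_Y\xi,\zeta\ra
&=X\la U_\Lambda\nabla^\Lambda_Y\xi,\zeta\ra
 -\la U_\Lambda\nabla^\Lambda_Y\xi,\nabla^\Lambda_X\zeta\ra\\
&=X\la U_\Lambda\nabla^\Lambda_Y\xi,\zeta\ra
 -\la U_\Lambda\nabla^\Lambda_Y\xi,\nabla_X\zeta\ra\\
&\qquad-\la\nabla_Y\xi,X\circ\sigma\zeta\ra
 -\la U_\Lambda^{-1}(X\circ Y),\sigma\xi\circ\sigma\zeta\ra .
\end{align*}
The last term is symmetric in $X$ and $Y$. By the first identity the sum of the others is affine
in $\Lambda$, with slope $\la\nabla_X\nabla_Y\xi,\zeta\ra$. Antisymmetrising in commuting fields
$X,Y$ gives the second identity.
\end{proof}

The symmetry of the last term is an instance of the compatibility criterion of \cite[\S3]{DS}.

\section{Induced bi-Hamiltonian structures}

\subsection{The hierarchy and Dirac's formula}

Let $t(x)$ be a field with values in $M$, and $\xi$ a $1$-form along it. The operators
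\begin{equation}\label{P}
P_1\xi=\bn_x\xi,\qquad P_2\xi=E\circ\bn_x\xi+t_x\circ S\xi
\end{equation}
are compatible Hamiltonian operators \cite[Lecture 6]{D}: every linear combination of them is
skew-adjoint and satisfies the Jacobi identity. The hierarchy is built from functions $h_{i,n}$
for which the $dh_{i,0}$ form a flat frame and $\bn_Xdh_{i,n+1}=X\circ dh_{i,n}$. Its flows are
\begin{equation}\label{flow}
t_T=dh_{i,n}\circ t_x=P_1\,dh=P_2\,dk ,
\end{equation}
where $h=h_{i,n+1}$ and, barring resonances, $k$ is a constant multiple of $h_{i,n}$. The form of
$k$ will play no role; any relation (\ref{flow}) valid on $M$ may be used. A flow
\emph{restricts} to $N$ if $t_T$ is tangent to $N$ whenever $t(x)$ lies in $N$. The restricted
flow is then evidently local.

Take coordinates $(\tau,\theta)$ with $N=\{\theta=0\}$. Dirac's theorem reads as follows; see
\cite{F}, or \cite[Theorem 2.2]{DKV} for a proof in terms of pseudodifferential operators.

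\medskip

\noindent\emph{Let $P$ be a first order Hamiltonian differential operator, equal at
$\theta\equiv0$ to
$\left(\begin{smallmatrix}a&b\\-b^*&c\end{smallmatrix}\right)$.
If the coefficient of $\partial_x$ in $c$ is invertible, then
$P^N=a+b\,c^{-1}b^*$ is a Hamiltonian operator on $N$.}

\medskip

As usual for non-local operators, $\tau_T=P^N\xi$ means that $\tau_T=a\xi+b\rho$ for some
solution $\rho$ of $c\rho=b^*\xi$. Equivalently,
\begin{equation}\label{extend}
\tau_T=P\tilde\xi\quad\text{for an extension $\tilde\xi=(\xi,\rho)$ of $\xi$ such that
$P\tilde\xi$ is tangent to $N$.}
\end{equation}
The theorem applies to $P_1$, because the matrix $\la d\theta^i,d\theta^j\ra$ is invertible. Put
$Q_1=P_1^N$.

\subsection{Restriction of the hierarchy}

\begin{theorem}\label{main}
Let $N$ be a natural submanifold of a Frobenius manifold. The hierarchy restricts to $N$ if and
only if $TM\circ TN\subset TN$, and its restriction is then bi-Hamiltonian. More precisely, $P_2$
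restricts to a local Hamiltonian operator $Q_2$ compatible with $Q_1$, and (\ref{flow}) becomes
\begin{equation}\label{restricted}
\tau_T=Q_1\,d(h|_N)=Q_2\,d(k|_N).
\end{equation}
\end{theorem}

\begin{proof}
The $dh_{i,0}$ span $TM$, so the flows with $n=0$ restrict only if $TN$ is an ideal. Conversely,
if $TN$ is an ideal then every $dh_{i,n}\circ t_x$ is tangent.

Suppose that this is so. Both $E$ and $t_x$ lie in the ideal, so by (\ref{P}) the vector
$P_2\xi$ is tangent to $N$ for \emph{every} $1$-form $\xi$. The second block row of $P_2$
therefore vanishes at $\theta\equiv0$, and by skew-adjointness so does the second block column:
\[
P_2=\begin{pmatrix}Q_2&0\\0&0\end{pmatrix},\qquad
P_1=\begin{pmatrix}a&b\\-b^*&c\end{pmatrix}.
\]
For $\Lambda\neq0$ Dirac's theorem shows that
\[
(P_2+\Lambda P_1)^N=Q_2+\Lambda a+(\Lambda b)(\Lambda c)^{-1}(\Lambda b^*)=Q_2+\Lambda Q_1
\]
is Hamiltonian. The Jacobi identity is polynomial in $\Lambda$, so it holds at $\Lambda=0$ too.

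Finally, $P_1dh$ is tangent to $N$, so it equals $Q_1d(h|_N)$ by (\ref{extend}). The block form
of $P_2$ gives $P_2dk=Q_2d(k|_N)$.
\end{proof}

These are the operators attached to the two induced metrics. To see this, write the Gauss and
Weingarten formulae as
\[
\bn_XY=\nabla_XY+\alpha(X,Y),\qquad \bn_X\nu=-A_\nu X+\nabla^\perp_X\nu,\qquad
\la A_\nu X,Y\ra=\la\alpha(X,Y),\nu\ra .
\]
Taking $\tilde\xi=\xi-\nu$ in (\ref{extend}), with $\nu$ normal, and projecting (\ref{P}) with the
help of (\ref{induced}), one finds
\begin{equation}\label{Q}
Q_1\xi=\nabla_x\xi+A_\nu\tau_x\quad\text{with}\quad\nabla^\perp_x\nu=\alpha(\tau_x,\xi),
\qquad\qquad Q_2\xi=(P_2\xi)^\top=U_0\nabla^0_x\xi .
\end{equation}

\subsection{Restriction of part of the hierarchy}

A natural submanifold whose tangent spaces are not ideals may still be preserved by some of the
flows. The formulae (\ref{Q}) continue to make sense, and a single flow with distinct speeds is
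enough for compatibility. The proof uses Ferapontov's criterion for one operator \cite{F}:

\medskip

\noindent\emph{Let $g:T^*N\to TN$ be a contravariant metric, with Levi-Civita connection $D$ and
curvature $K$. Let $w_j$ be finitely many commuting $g$-self-adjoint endomorphisms of $TN$ such
that, for commuting fields $X,Y$,
\[
gK(X,Y)\xi=\sum_j\bigl(\xi(w_jY)\,w_jX-\xi(w_jX)\,w_jY\bigr),\qquad D_X(w_jY)=D_Y(w_jX)
\]
(the Gauss and Codazzi equations). Then
$\xi\mapsto gD_x\xi+\sum_jw_j\tau_x\,\partial_x^{-1}\xi(w_j\tau_x)$ is Hamiltonian.}

\begin{theorem}\label{part}
Suppose that some linear combination of the flows restricts to a natural submanifold $N$, and has
distinct characteristic speeds there. Then the operators (\ref{Q}) are Hamiltonian and
compatible, and (\ref{restricted}) holds for every flow (\ref{flow}) which restricts to $N$.
\end{theorem}

\begin{proof}
Write the given flow as $t_T=W\circ t_x=\bn_xV$. For commuting fields $X,Y$ on $N$, flatness gives
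$\bn_X(W\circ Y)=\bn_Y(W\circ X)$. The normal part of this is
$\alpha(X,W\circ Y)=\alpha(Y,W\circ X)$, so every $A_\nu$ commutes with $W\circ$ on $TN$. So does
every $X\circ$. As $W\circ$ has simple spectrum on $TN$, all these operators commute with one
another, whence
\begin{equation}\label{mult}
X\circ A_\nu Y=A_\nu(X\circ Y)=Y\circ A_\nu X .
\end{equation}

The definition of $S$ gives $(S\nu)^\top=A_\nu E$ for normal $\nu$. Therefore
\begin{equation}\label{block}
(E\circ\bn_X\nu+X\circ S\nu)^\top=-E\circ A_\nu X+X\circ A_\nu E=0 .
\end{equation}
Thus $(P_2\zeta)^\top=Q_2\zeta^\top$ for all $\zeta$. Together with (\ref{extend}) this proves
(\ref{restricted}).

For regular $\Lambda$ and $X\in TN$, formula (\ref{ambient}) defines a connection on $TM|_N$,
which is flat by continuity in $\Lambda$. By (\ref{block}) the subbundle $TN^\perp$ is parallel
when $\Lambda=0$, so the quotient connection $\nabla^0$ is flat. Theorem \ref{metrics} now gives
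$U_\Lambda R^\Lambda=\Lambda R$.

Since the $A_\nu$ commute, the Ricci equation provides a parallel orthonormal frame $\nu_j$ of
$TN^\perp$. For regular $\Lambda$ the operator $Q_2+\Lambda Q_1$ then has the form in the
criterion, with $g=U_\Lambda$ and $w_j=\sqrt\Lambda\,A_{\nu_j}$. The $w_j$ commute with one another
and with $U_\Lambda$, so they are $g$-self-adjoint. The required Gauss equation is $\Lambda$ times
that of $N$ in $(M,\la\,,\ra)$. Dualising (\ref{induced}) gives
\[
\la\xi,D_XY\ra=\la\xi,\nabla_XY\ra-\la\sigma\xi,U_\Lambda^{-1}(X\circ Y)\ra ,
\]
so by (\ref{mult}) the Codazzi equation for $D$ follows from that for $\nabla$. Hence
$Q_2+\Lambda Q_1$ is Hamiltonian for small $\Lambda$, and so for all $\Lambda$.
\end{proof}

\section{Examples}

\begin{example}{\bf Discriminants and the Maxwell plane.}
Theorem \ref{main} applies to all pure discriminants (Proposition \ref{class}). It also applies to
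every stratum of Example A, including those with a root of multiplicity at least three, where the
ambient algebra is not semi-simple.

The Maxwell plane $t_2=0$ of $A_3$ consists of the even polynomials. It is natural, and its tangent
spaces contain $e$, so they are not ideals. The flow generated by $\partial/\partial t_3$
restricts to it, with speeds $\pm t_3/4$. Hence Theorem \ref{part} applies at its generic points.
\end{example}

\begin{example}\label{counter}{\bf The $A_3$ caustic.}
On the surface $C$ of Example B put $\tau_1=p(s)$ and $\tau_2=p(-2s)$, so that
$\tau_1-\tau_2=27s^4$. These are coordinates on $C$. Their differentials give the algebra
isomorphism $f\mapsto(f(s),f(-2s))$ from $T_pC$ to $\mathbb{C}^2$, which sends $E$ to
$(\tau_1,\tau_2)$. Also $\la1,1\ra=0$ and $\la1,(z-s)^2\ra=1/4$. Both induced metrics are
therefore nondegenerate where $\tau_1\tau_2\neq0$, and they are compatible by Theorem
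\ref{metrics}.

Since $TC$ is not an ideal, the hierarchy does not restrict to $C$. One might try to avoid this in
two ways, and both fail.

\medskip

(a) One may evaluate the characteristic speeds on $C$, as in \cite[Example 5.1]{St}. For the flows
with $n=0$ these are the values of $\partial p/\partial t_i$ at the critical points. For $i=2,3$
one obtains diagonal systems in $\tau_1,\tau_2$ with speeds
\[
(\lambda_1,\lambda_2)=(s,-2s),\qquad(\mu_1,\mu_2)=(-\tfrac12s^2,\tfrac52s^2).
\]
Cross-differentiation shows that they commute only if
\[
(\mu_1-\mu_2)\frac{\partial\lambda_2}{\partial\tau_1}
=(\lambda_1-\lambda_2)\frac{\partial\mu_2}{\partial\tau_1}.
\]
The two sides are $6s^2\,\partial s/\partial\tau_1$ and $15s^2\,\partial s/\partial\tau_1$, and
$\partial s/\partial\tau_1\neq0$. So these systems do not form a hierarchy.

\medskip

(b) One may disregard the flows and constrain only the brackets. Where $\tau_1\tau_2\neq0$ both
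ambient metrics are nondegenerate, and the reductions $P_1^C$ and $P_2^C$ exist. Each has
Ferapontov's form, with the Weingarten operator of $C$ for the corresponding metric in its tail
\cite{F}. Mokhov \cite{Mo2} showed that if two such operators are compatible, and the pair of
metrics has distinct eigenvalues, then the metrics and the operators in the tails are
simultaneously diagonalisable.

Here the eigenvalues are $\tau_1\neq\tau_2$. Compatibility would thus force the Weingarten operator
$A$ for $\la\,,\ra$ to commute with $E\circ$. Now $Ae=0$, because $e$ is parallel and tangent to
$C$, and so $AE=E\circ Ae=0$. Since $e$ and $E$ span $TC$, the surface would be a plane in the flat
coordinates. But its equation is $27t_2^2+8t_3^3=0$. The two Dirac brackets are therefore
incompatible.
\end{example}

\section{Comments}

The two main statements of \cite{St} depend on different algebraic properties. For the metrics to
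be compatible it is enough that $TN$ be a subalgebra containing $E$. For the whole hierarchy to
restrict it must be an ideal, and the brackets are then compatible because the fields with values
in $N$ form a Poisson submanifold for $P_2$.

Once this last fact is known, the proof of compatibility makes no use of the hydrodynamic form of
the operators. This suggests the following question:
\begin{itemize}
\item For which dispersive deformations of the pencil (\ref{P}) do the discriminant strata deform
to Poisson submanifolds of the second bracket?
\end{itemize}

\begin{thebibliography}{9999}

\bibitem[CMP]{CMP} Casati, P., Magri, F. and Pedroni, M., {\sl Bihamiltonian manifolds and
$\tau$-function}, Contemp. Math. {\bf 132} (1992) 213--234.

\bibitem[D]{D} Dubrovin, B., {\sl Geometry of 2D topological field theories}, in {\sl Integrable
Systems and Quantum Groups}, Lecture Notes in Math. {\bf 1620}, Springer (1996) 120--348.

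\bibitem[DKV]{DKV} De Sole, A., Kac, V.G. and Valeri, D., {\sl Dirac reduction for Poisson vertex
algebras}, Commun. Math. Phys. {\bf 331} (2014) 1155--1190, arXiv:1306.6589.

\bibitem[DS]{DS} David, L. and Strachan, I.A.B., {\sl Compatible metrics on a manifold and
non-local bi-Hamiltonian structures}, Int. Math. Res. Not. (2004) 3533--3557, math/0404410.

\bibitem[F]{F} Ferapontov, E.V., {\sl Nonlocal Hamiltonian operators of hydrodynamic type:
differential geometry and applications}, Amer. Math. Soc. Transl. Ser. 2 {\bf 170} (1995) 33--58.

\bibitem[Mo1]{Mo1} Mokhov, O.I., {\sl Compatible and almost compatible pseudo-Riemannian metrics},
Funct. Anal. Appl. {\bf 35} (2001) 100--110, math/0005051.

\bibitem[Mo2]{Mo2} Mokhov, O.I., {\sl On compatible metrics and diagonalizability of non-locally
bi-Hamiltonian systems of hydrodynamic type}, Theor. Math. Phys. {\bf 167} (2011) 403--420,
arXiv:0912.5492.

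\bibitem[St]{St} Strachan, I.A.B., {\sl Frobenius manifolds: natural submanifolds and induced
bi-Hamiltonian structures}, Differential Geom. Appl. {\bf 20} (2004) 67--99. Numbering refers to
math/0201039.

\end{thebibliography}
\end{document}
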